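\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pas}{\mathbb{P}\mbox{-a.s.}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Stochastic porous media equations and self-organized criticality:\\ a short proof of convergence\\ to the critical state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider the stochastic porous media equation of self-organized criticality in a bounded domain of $\R^d$, $1\le d\le3$, started above the critical state. Barbu and R\"ockner proved that, almost surely, the excess mass converges and the volume of the noncritical region is integrable in time. For nondegenerate noise with finitely many modes they also proved local exponential decay. We give short proofs of these results directly from the weak formulation, with no approximating equation. The first two follow by testing against the torsion function of the domain and concave functions of it. The decay follows from a pathwise monotonicity property, which we obtain from one explicit convolution kernel.\smallskip\\
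{\bf Key words and phrases:} porous media equation, multiplicative noise, self-organized criticality, superharmonic test function.\smallskip\\
{\bf Mathematics Subject Classification:} 60H15; 76S05.
\end{abstract}

\section{Introduction}

A system exhibits self-organized criticality if its own dynamics drives it to a critical state. In the continuum version of the sand-pile model of Bak, Tang and Wiesenfeld \cite{BTW}, the state is a density $X(t,\xi)$ on a domain $\cO\subset\R^d$. A point $\xi$ is called \emph{subcritical}, \emph{critical} or \emph{supercritical} at time $t$ according as $X(t,\xi)$ is below, equal to or above a threshold $X_c(\xi)$. With linear multiplicative noise, the model reads
\begin{equation}\label{e1.1}
dX-a\Delta H(X-X_c)\,dt\ni\sigma(X-X_c)\,dW_t\quad\mbox{in }(0,\infty)\times\cO,
\end{equation}
where $a>0$ and $H$ is the Heaviside graph, with $H(0)=[0,1]$. The question is whether the critical region eventually fills $\cO$ when $X(0)\ge X_c$.

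Without noise, this happens in finite time \cite{DD}. Well-posedness of \eqref{e1.1} for $d\le3$ is due to Barbu, Da Prato and R\"ockner \cite{BDR}. Barbu and R\"ockner \cite{BR} then proved asymptotic convergence to the critical state, in the form of Theorems \ref{t1} and \ref{t2} below. (See also the survey \cite{BDR2} and, for related models, \cite{RW}.) Their proof regularizes the equation, establishes an It\^o formula for a smoothed $L^1$ norm, identifies the weak limits of the resulting stochastic integrals, and extracts an $H^1_0$ bound on the multivalued term, to which Sobolev's inequality is applied. For finitely many modes, and under a mild condition on their level sets, Gess \cite{G} later proved almost sure extinction in finite time in every dimension, together with a pointwise estimate that improves the exponential decay in \cite{BR}. His analysis rests on a three-step approximation of a transformed equation.

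The purpose of this note is to prove both theorems of \cite{BR} more simply. The only result about \eqref{e1.1} that we use is the existence, uniqueness and positivity theorem of \cite{BDR}, which is also the starting point of \cite{BR}. For Theorem \ref{t1}, we observe that the multivalued term is nonnegative, so that the drift has a sign against every superharmonic test function. The proof is then linear and does not even need It\^o's formula. For Theorem \ref{t2}, we show that $X-X_c$, divided by the stochastic exponential of the noise, is nonincreasing in time. Neither proof uses any spatial derivative of the solution or of the multivalued term.

Several ingredients come from earlier work. Superharmonic weights are classical for porous media equations, and the torsion function (plus a constant) is the weight in an energy inequality of \cite{G}. Convergence of the mass is deduced, as in \cite{BR}, by writing it as a martingale minus an increasing process. The exponential change of unknown is taken from \cite{BDR,BR,G}. Lemma \ref{l1} is close in content to the localized $L^2$ estimate of \cite{BR} and to the $L^p$ and pointwise estimates of \cite{G}; our contribution is its direct proof. That proof differentiates a convolution quadratic form, an idea of Brezis and Crandall \cite{BC}. We replace their resolvent kernel by a kernel whose Laplacian dominates its gradient away from the origin.

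\bigskip\noindent{\bf Notation.} Throughout, $\cO\subset\R^d$, $1\le d\le3$, is bounded and open with smooth boundary, $m$ is Lebesgue measure and $|\cdot|_p$ is the $L^p$ norm. We write $\ip{\cdot}{\cdot}$ for the $L^2$ scalar product and for the dualities extending it. Let $A=-\Delta$ with domain $D(A)=H^2(\cO)\cap H^1_0(\cO)$, and let $\{e_k\}$ be an orthonormal basis of $L^2(\cO)$ with $Ae_k=\lambda_ke_k$. Since $d\le3$, the space $H^2(\cO)$ is a Banach algebra embedded in $C(\overline\cO)\cap W^{1,4}(\cO)$, and its elements are multipliers of $H^1_0(\cO)$ and $H^{-1}(\cO)$. Also, $|e_k|_{H^2}\le C\lambda_k$. Finally, $\{\beta_k\}$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,\mathcal F_t,\PP)$.

\section{Hypotheses and the main result}

From now on $X$ denotes the excess over the critical state, and we study
\begin{equation}\label{e2.1}
\begin{array}{l}
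dX-a\Delta\psi(X)\,dt\ni\sigma(X)\,dW_t\quad\mbox{in }(0,\infty)\times\cO,\\[1mm]
X(0)=x\ \mbox{ in }\cO,\qquad\psi(X)\ni0\ \mbox{ on }(0,\infty)\times\partial\cO,
\end{array}
\end{equation}
with $a>0$, under the following hypotheses.

\medskip
(H1) $\psi(r)=\sign r$, where $\sign0=[-1,1]$.

\medskip
(H2) $\sigma(X)\,dW=\sum_{k\ge1}\mu_kXe_k\,d\beta_k$, where $\mu_k\in\R$ and $\sum_{k\ge1}\mu_k^2\lambda_k^2<\infty$.

\begin{definition}\label{d1}{\rm A solution of \eqref{e2.1} is a continuous adapted process $X$ in $H^{-1}(\cO)$ with the following properties for each $T>0$. It belongs to $L^1(\Omega\times(0,T)\times\cO)$ and to $L^2(\Omega\times(0,T);H^{-1}(\cO))$, and for some $\eta\in L^1(\Omega\times(0,T)\times\cO)$ with $\eta\in\psi(X)$ a.e., we have, $\pas$,
\begin{equation}\label{e2.2}
\ip{X(t)}{e_j}=\ip{x}{e_j}+a\int_0^t\ip{\eta}{\Delta e_j}\,ds+\sum_{k\ge1}\mu_k\int_0^t\ip{Xe_k}{e_j}\,d\beta_k
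\end{equation}
for all $j$ and all $t\le T$.}
\end{definition}

We use the following special case of \cite[Theorem 2.2]{BDR}. \emph{Assume {\rm(H2)}, and let $\psi$ be any bounded maximal monotone graph with $0\in\psi(0)$. For each $x\in L^4(\cO)$, equation \eqref{e2.1} has exactly one solution that lies in $L^\infty(0,T;L^4(\Omega\times\cO))$ for all $T$. If $x\ge0$, then $X\ge0$ a.e.} The two theorems of \cite{BR} concern this solution.

\begin{theorem}\label{t1}
Assume {\rm(H1)} and {\rm(H2)}, and let $0\le x\in L^4(\cO)$. Put $\cO_0^t=\{\xi\in\cO;\ X(t,\xi)=0\}$. Then, $\pas$, the limit
\begin{equation}\label{e2.3}
\ell=\lim_{t\to\infty}\int_\cO X(t,\xi)\,d\xi
\end{equation}
exists and is finite, and
\begin{equation}\label{e2.4}
\int_0^\infty m(\cO\setminus\cO_0^t)\,dt<\infty.
\end{equation}
\end{theorem}

For the second theorem, set
\[
\mu(t)=-\sum_{k\ge1}\mu_ke_k\beta_k(t),\qquad\tmu=\sum_{k\ge1}\mu_k^2e_k^2.
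\]

\begin{theorem}\label{t2}
Under the hypotheses of Theorem {\rm\ref{t1}}, suppose that $\mu_k=0$ for $k>N$, and write $|\beta(t)|^2=\sum_{k\le N}\beta_k(t)^2$.
\begin{itemize}
\item[\rm(i)] As $t\to\infty$, $e^{\mu(t)}X(t)\to0$ in $L^1(\cO)$, $\pas$ In particular, $\ell=0$ when there is no noise.
\item[\rm(ii)] If $\tmu>0$ in $\cO$, then $X(t)\to0$ in $L^1_{\rm loc}(\cO)$, $\pas$ More precisely, for each compact $K\subset\cO$ we have, $\pas$, for all $t\ge0$,
\begin{equation}\label{e2.5}
\int_KX(t)\,d\xi\le|x|_2\,m(K)^{1/2}\exp\Big(|\beta(t)|\sup_K\tmu^{1/2}-\frac t2\inf_K\tmu\Big),
\end{equation}
and there is a constant $\rho_K>0$ such that, for $\PP$-a.e. $\omega$,
\begin{equation}\label{e2.6}
\int_KX(t)\,d\xi\le|x|_2\,m(K)^{1/2}e^{-\rho_Kt},\qquad t\ge t_0(\omega).
\end{equation}
\end{itemize}
\end{theorem}

In \cite{BR} the infimum in \eqref{e2.5} is taken over a compact neighborhood of $K$; that version follows from ours. The squares in $\tmu$ and $|\beta|^2$ are missing from the statement in the arXiv version of \cite{BR}, but they are present in its proof.

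We prove Theorem \ref{t1} in Section 3 and Theorem \ref{t2} in Section 4. The constant $a$ only multiplies the drift terms and plays no role, so we set $a=1$.

\section{Proof of Theorem \ref{t1}}

Apply the existence theorem with the Heaviside graph $H$ in place of $\sign$. The resulting solution is nonnegative, and $H(r)\subset\sign r$ for $r\ge0$. It therefore solves \eqref{e2.1} for $\psi=\sign$ as well, and by uniqueness it equals $X$. Thus \eqref{e2.2} holds with $\eta\in H(X)$, that is,
\begin{equation}\label{e3.1}
\mathbf 1_{\{X>0\}}\le\eta\le1\quad\mbox{a.e.}
\end{equation}

Since $\sum_k\mu_k^2|e_k|_\infty^2<\infty$, the process
\[
M(t)=x+\sum_{k\ge1}\mu_k\int_0^tX(s)e_k\,d\beta_k(s)
\]
is a continuous square integrable martingale in $L^2(\cO)$. The span of $\{e_j\}$ is dense in $D(A)$, so \eqref{e2.2} gives, $\pas$,
\begin{equation}\label{e3.2}
\ip{X(t)}{\varphi}+\int_0^t\ip{\eta}{A\varphi}\,ds=\ip{M(t)}{\varphi},\qquad t\ge0,\ \varphi\in D(A).
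\end{equation}

Let $\varphi_0=A^{-1}1$ be the torsion function, which is smooth on $\overline\cO$ and positive in $\cO$. Put $\varphi=\varphi_0$ in \eqref{e3.2}, drop the nonnegative first term, take expectations and let $t\to\infty$. By \eqref{e3.1},
\[
\E\int_0^\infty m(\cO\setminus\cO_0^s)\,ds\le\E\int_0^\infty\ip{\eta}{1}\,ds\le\ip{x}{\varphi_0}<\infty.
\]
This proves \eqref{e2.4}.

Next, let $Z(t)=\int_\cO X(t)\,d\xi$. This is defined for every $t$ as a total mass, because $X(t)$ is a nonnegative distribution by continuity. (In fact $X(t)\in L^4(\cO)$ for every $t$, by Lemma \ref{l1}, whose proof is independent of this section.) The functions $\varphi_n=1-e^{-n\varphi_0}$, $n\ge1$, belong to $D(A)$ and satisfy
\[
0\le\varphi_n\uparrow1\ \mbox{ in }\cO,\qquad A\varphi_n=(n+n^2|\nabla\varphi_0|^2)\,e^{-n\varphi_0}\ge0.
\]
By \eqref{e3.1} and \eqref{e3.2}, $\ip{M(t)-X(t)}{\varphi_n}$ is nonnegative and nondecreasing in $t$. Hence so is its limit as $n\to\infty$, namely $I(t)=\ip{M(t)}{1}-Z(t)$. The continuous martingale $\ip{M}{1}=Z+I$ is therefore nonnegative, and so it has a finite limit $\pas$ The nondecreasing process $I\le\ip{M}{1}$ then has a finite limit too, and so does the difference $Z$. This proves \eqref{e2.3}, and with it Theorem \ref{t1}.

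\section{Proof of Theorem \ref{t2}}

Set
\[
G(t)=\exp\Big(\mu(t)+\frac t2\,\tmu\Big),\qquad Y(t)=G(t)X(t).
\]
The theorem follows quickly from the next lemma, in which the number of modes may be infinite.

\begin{lemma}\label{l1}
Under the hypotheses of Theorem {\rm\ref{t1}} we have, $\pas$,
\begin{equation}\label{e4.1}
0\le Y(t)\le Y(s)\le x\quad\mbox{a.e. in }\cO,\ \mbox{ for all }0\le s\le t.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} \emph{Step 1: removing the noise.} By (H2), $\mu$ is a Wiener process in the algebra $H^2(\cO)$, and $\tmu\in H^2(\cO)$. It\^o's formula in this Hilbert space (see \cite[Chapter 4]{DZ}) gives
\[
dG=\tmu G\,dt-\sum_k\mu_ke_kG\,d\beta_k,
\]
while \eqref{e2.2} says that $dX=-A\eta\,dt+\sum_k\mu_ke_kX\,d\beta_k$ in $D(A)'$. Apply the product rule to $\ip{X}{G\varphi}$, where $\varphi\in D(A)$. The two stochastic integrals cancel, and the covariation cancels the term $\ip{X}{\tmu G\varphi}\,dt$. Thus
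\begin{equation}\label{e4.2}
\ip{Y(t)}{\varphi}=\ip{x}{\varphi}+\int_0^t\ip{\eta}{\Delta(G\varphi)}\,dr,\qquad t\ge0.
\end{equation}
As $D(A)$ is separable, one null set serves for all $\varphi$. We now fix $T$ and a path for which \eqref{e4.2} holds, $0\le X\in L^2((0,T)\times\cO)$ and $\eta\in\sign X$ a.e.

Let $\zeta\in C_0^\infty(\cO)$ and define
\[
h=\zeta G^{1/2},\qquad g=h^2,\qquad f=gX=\zeta^2Y,\qquad w=1-\eta,
\]
all extended by zero to $\R^d$. Then
\begin{equation}\label{e4.3}
f\ge0,\qquad0\le w\le2,\qquad wf=0\quad\mbox{a.e.}
\end{equation}
Taking $\varphi=\zeta^2v$ in \eqref{e4.2} and using $\int\Delta(gv)\,d\xi=0$, we get
\begin{equation}\label{e4.4}
\ip{f(t)-f(s)}{v}=-\int_s^t\ip{w}{\Delta(gv)}\,dr,\qquad v\in H^2(\R^d).
\end{equation}

\emph{Step 2: the kernel.} Let $c_d$ be the area of the unit sphere of $\R^d$, with $c_1=2$. Define two radial functions on $\R^d$ by
\[
\theta_n(\varrho)=\frac n{c_d}\,\varrho^{1-d}e^{-n\varrho},\qquad\kappa_n(\varrho)=n\int_\varrho^\infty\theta_n(\varrho')\,d\varrho',\qquad\varrho=|\xi|.
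\]
They are the rescalings $n^d\theta_1(n\,\cdot)$ and $n^d\kappa_1(n\,\cdot)$, and $\int_{\R^d}\theta_n=1$. Moreover,
\[
0\le\kappa_n\le\theta_n,\qquad|\nabla\kappa_n|=n\theta_n,\qquad\Delta\kappa_n=n^2(\theta_n-\delta_0).
\]
The first relation holds because $\varrho^{1-d}$ is nonincreasing. The last holds because the flux of $\nabla\kappa_n$ through the sphere of radius $\varrho$ is $-n^2e^{-n\varrho}$.

Put $u=\kappa_n*f$ and $q=\theta_n*f$, with convolution in space. Since $f\ge0$,
\[
0\le u\le q,\qquad|\nabla u|\le nq,\qquad\Delta u=n^2(q-f).
\]
In particular, $u\in L^2(0,T;H^2(\R^d))$. Almost everywhere on $\{f=0\}$, the Leibniz rule and completion of the square give
\begin{equation}\label{e4.5}
\Delta(gu)\ge\big(n^2h^2-4n|h|\,|\nabla h|-|\Delta g|\big)\,q\ge-Bq,
\end{equation}
where $B=4|\nabla h|^2+|\Delta g|$. The function $B$ does not depend on $n$, and it lies in $L^2((0,T)\times\R^d)$ because $h$ is continuous with values in $H^2\subset W^{1,4}$.

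\emph{Step 3: testing with $u$.} Let $s\le t\le T$ be times at which $X$ belongs to $L^2(\cO)$. This is the case at time $0$ and at almost every time. Since $\kappa_n$ is even, \eqref{e4.4} and the chain rule give
\[
\ip{\kappa_n*f(t)}{f(t)}-\ip{\kappa_n*f(s)}{f(s)}=-2\int_s^t\ip{w}{\Delta(gu)}\,dr.
\]
To justify this, take an even mollifier $j_\varepsilon$. By \eqref{e4.4}, $j_\varepsilon*f$ is Lipschitz in time with values in $L^2$. So the identity holds with $j_\varepsilon*f$ in place of $f$ and $j_\varepsilon*j_\varepsilon*u$ in place of $u$, and the latter tends to $u$ in $L^2(0,T;H^2)$.

By \eqref{e4.3} and \eqref{e4.5}, the right-hand side is at most
\[
2\int_s^t\ip{wB}{\theta_n*f}\,dr,\quad\mbox{which tends to}\quad2\int_s^t\ip{wB}{f}\,dr=0
\]
as $n\to\infty$. The left-hand side tends to $|\kappa_1|_1\big(|f(t)|_2^2-|f(s)|_2^2\big)$. Hence
\[
\int_\cO\zeta^4Y(t)^2\,d\xi\le\int_\cO\zeta^4Y(s)^2\,d\xi.
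\]
Since $\zeta$ is arbitrary and $Y(0)=x$, this proves \eqref{e4.1} for such $s$ and $t$. By \eqref{e4.2}, $Y$ is continuous in the sense of distributions, so \eqref{e4.1} extends to all $s\le t$.\hfill$\Box$

\bigskip
We now prove the theorem. By \eqref{e4.1}, $m(\cO\setminus\cO_0^t)=m(\{Y(t)>0\})$ is nonincreasing in $t$. It is integrable by \eqref{e2.4}, so it tends to zero. Also $e^{\mu(t)}X(t)\le Y(t)\le x$, and $Y(t)$ vanishes on $\cO_0^t$. Therefore
\[
|e^{\mu(t)}X(t)|_1\le|x|_2\,m(\cO\setminus\cO_0^t)^{1/2}\to0,\quad\pas,
\]
which is (i).

For (ii), \eqref{e4.1} and the inequality $|\mu(t)|\le\tmu^{1/2}|\beta(t)|$ give
\begin{equation}\label{e4.6}
X(t)\le x\,G(t)^{-1}\le x\exp\Big(\tmu^{1/2}|\beta(t)|-\frac t2\,\tmu\Big).
\end{equation}
Integrating over $K$ yields \eqref{e2.5}. Since $|\beta(t)|/t\to0$ $\pas$, \eqref{e2.6} follows with $\rho_K=\frac14\inf_K\tmu>0$. Exhausting $\cO$ by a sequence of compact sets gives the convergence in $L^1_{\rm loc}(\cO)$. Theorem \ref{t2} is proved.

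\medskip
We close with two by-products, which were not needed above.

\begin{remark}\label{r1}{\rm It is suggested in \cite{BR} that $\ell=0$. This holds under the hypotheses of Theorem \ref{t1} alone. Fix $\delta>0$ and split $\cO$ into three parts. On $\{\tmu=0\}$ we have $\mu(t)=0$, so the mass of $X(t)$ there tends to zero by (i), whose proof did not use that $N$ is finite. On $\{\tmu\ge\delta\}$ the mass is at most $|x|_1\exp(|\mu(t)|_\infty-\delta t/2)$. This tends to zero in probability, because $\mu(t)$ has the law of $\sqrt t\,\mu(1)$. Hence the mass on $D_\delta=\{0<\tmu<\delta\}$ tends to $\ell$ in probability. Since $\E[G(t,\xi)^{-1}]=1$, Fatou's lemma and \eqref{e4.1} give $\E\,\ell\le\int_{D_\delta}x\,d\xi$, and this bound tends to zero with $\delta$.}
\end{remark}

\begin{remark}\label{r2}{\rm For finitely many modes one also recovers, in the present setting, the almost sure finite time extinction due to Gess \cite{G}. By \eqref{e4.1}, $\int_0^t\eta\,ds=t$ a.e. on $\{X(t)>0\}$. By \eqref{e3.2} and the maximum principle,
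\[
\int_0^t\eta\,ds=A^{-1}(M(t)-X(t))\le A^{-1}M(t)\le C|M(t)|_2.
\]
Thus $X(t)\ne0$ forces $|M(t)|_2\ge t/C$. By \eqref{e4.6} and the law of the iterated logarithm, $X(s)\le x\,e^{|\beta(s)|^2/(2s)}\le x(\log s)^2$ for large $s$. So the quadratic variation $Q(t)=\int_0^t\int_\cO\tmu X^2\,d\xi\,ds$ of $M$ is $o(t^{3/2})$, $\pas$ Stopping $M$ when $Q$ reaches $t^{3/2}$ and using Chebyshev's inequality, we obtain
\[
\PP(X(t)\ne0)\le\PP\big(Q(t)\ge t^{3/2}\big)+C^2t^{-2}\big(|x|_2^2+t^{3/2}\big)\to0.
\]
The state $0$ is absorbing by \eqref{e4.1}, so $X(t)=0$ for all large $t$, $\pas$}
\end{remark}

\end{document}
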